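\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\e}{\epsilon}
\newcommand{\z}{{\bf z}}
\newcommand{\y}{{\bf y}}
\newcommand{\h}{{\mathcal H}^{N-1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The 1-Laplacian with dynamical boundary conditions]{A linear variational inequality for the 1-Laplacian with dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Latorre and Segura de Le\'on on existence and uniqueness of strong solutions to an elliptic $1$-Laplacian equation with a dynamical boundary condition. Taking the flux as the only unknown turns the whole evolution into one variational inequality for a nonnegative bilinear form on a Hilbert space. The proof needs no semigroup theory, no time discretization and no existence result for a stationary $1$-Laplacian problem.
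\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\displaystyle \lambda u-\Div \left(\frac{Du}{|Du|}\right) =0 & \mbox{ in } (0,+\infty)\times \Omega \,, \\[4mm]
\displaystyle \omega_t+\left[\frac{Du}{|Du|},\nu\right] = g & \mbox{ on } (0,+\infty) \times \partial \Omega \,, \\[4mm]
u=\omega & \mbox{ on } (0,+\infty) \times \partial \Omega \,, \\[2mm]
\omega(0)=\omega_0 & \mbox{ on } \partial \Omega \,.
\end{array}\right.
\end{equation}
Here $\lambda>0$, the set $\Omega\subset\R^N$ is open and bounded with Lipschitz boundary, and $\nu$ is its outer unit normal. As usual for the $1$-Laplacian, the quotient $Du/|Du|$ is represented by a vector field $\z$ with $|\z|\le1$, and the condition $u=\omega$ is relaxed to $[\z,\nu]\in\sg(\omega-u)$.

Problems of this kind for operators of $p$-Laplacian type, $p>1$, were solved by Andreu, Igbida, Maz\'on and Toledo \cite{AIMT} with nonlinear semigroups. Latorre and Segura de Le\'on \cite{LS} carried that method over to \eqref{P} in smooth domains. From the solvability of a Robin problem \cite{MRS} they obtain an $m$-accretive operator in $L^2(\partial\Omega)$, and hence a mild solution. They then pass to the limit in the time discretization, both in space-time and at fixed times, to get a strong solution with a jointly measurable field $\z$.

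The closest later work that we know is also based on semigroups. Hauer and Maz\'on \cite{HM} treat $\lambda=0$: starting from the stationary Dirichlet problem, they identify the Dirichlet-to-Neumann operator with a subdifferential and apply the theory of gradient flows. G\'orny and Maz\'on \cite{GM} shorten the identification of the subdifferential, for flows of linear growth functionals with Neumann or Dirichlet conditions, by means of Fenchel--Rockafellar duality.

We construct no operator and solve no stationary problem. The starting point is that the first two equations of \eqref{P} give both unknowns as affine functions of the flux:
\begin{equation}\label{ansatz}
u(t)=\frac1\lambda\Div\z(t)\,,\qquad \omega(t)=\omega_0+\int_0^t\big(g(s)-[\z(s),\nu]\big)\,ds\,.
\end{equation}
The remaining conditions say exactly that $\z(t)$ maximizes
\[
\y\mapsto\int_{\partial\Omega}\omega(t)\,[\y,\nu]\,d\h-\int_\Omega u(t)\Div\y\,dx
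\]
under the constraint $|\y|\le1$. After inserting \eqref{ansatz} and integrating in time, this is a \emph{linear} variational inequality for $\z$. Its bilinear form is nonnegative because the boundary term is the time derivative of a square, so the Lions--Stampacchia theory applies. The field is jointly measurable from the outset, and the time regularity of $\omega$ can be read off \eqref{ansatz}. In this way we prove the main theorem of \cite{LS}.

\begin{Theorem}\label{main}
Let $\lambda>0$, $g\in L^1_{loc}(0,+\infty;L^2(\partial\Omega))$ and $\omega_0\in L^2(\partial\Omega)$. Then \eqref{P} has exactly one global strong solution $(u,\omega)$ in the sense of Definition \ref{def}. In particular,
\begin{gather*}
u\in L^2_{loc}(0,+\infty;L^2(\Omega))\cap L^\infty_{loc}(0,+\infty;BV(\Omega))\,,\\
\omega\in C([0,+\infty[;L^2(\partial\Omega))\cap W^{1,1}_{loc}(0,+\infty;L^2(\partial\Omega))\,.
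\end{gather*}
For every $T>0$,
\begin{equation}\label{est1}
\|\omega\|_{L^\infty(0,T;L^2(\partial\Omega))}\le\|\omega_0\|_{L^2(\partial\Omega)}+\|g\|_{L^1(0,T;L^2(\partial\Omega))}\,,
\end{equation}
and for almost every $t>0$,
\begin{equation}\label{est2}
\lambda\|u(t)\|_{L^2(\Omega)}^2+\|u(t)\|_{BV(\Omega)}\le2\|\omega(t)\|_{L^1(\partial\Omega)}\,.
\end{equation}
\end{Theorem}

Estimate \eqref{est2} is the one proved in \cite[Theorem 4.2]{LS}. The introductory statement \cite[Theorem 1.2]{LS} omits the factor $2$. That version is false: Remark \ref{sharp} shows that equality can hold in \eqref{est2}.

The ingredients of our proof are classical. Posing a total variation problem in terms of a constrained dual field is the idea behind Chambolle's algorithm \cite{Ch}. Briani, Chambolle, Novaga and Orlandi \cite{BCNO} use the time integral of the dual variable to turn a related flow into an obstacle problem, and stress formulations in plasticity \cite{DL} are in the same spirit. Lemma \ref{key} is a variant of the known description of the subdifferential of the total variation \cite{ACM}, and Proposition \ref{VI} is a standard application of the regularization method of \cite{LiS}. The uniqueness proof is the monotonicity argument of \cite[Section 5]{LS}. Our contribution is the reduction of \eqref{P} to the single inequality \eqref{ineq}, which we have not seen elsewhere.

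Section 2 collects the tools. Section 3 constructs a solution on bounded time intervals. Section 4 proves continuous dependence on the data and completes the proof of Theorem \ref{main}.

\section{Preliminaries}

We write $\h$ for the $(N-1)$-dimensional Hausdorff measure, and $\sg$ for the multivalued sign, with $\sg(0)=[-1,1]$. For functions of time, the subscript $loc$ means ``on $(0,T)$ for every $T>0$''.

\subsection{Functions of bounded variation}
The following facts can be found in \cite{AFP}. A function $u\in L^1(\Omega)$ belongs to $BV(\Omega)$ if and only if $\int_\Omega u\Div\y\,dx$ is bounded over the fields $\y\in C_c^1(\Omega;\R^N)$ with $|\y|\le1$. It then has a trace in $L^1(\partial\Omega)$, also denoted by $u$. The total variation of a finite $\R^N$-valued Radon measure $\mu$ on $\R^N$ is
\begin{equation}\label{tv}
|\mu|(\R^N)=\sup\Big\{\int\y\cdot d\mu\ :\ \y\in C_c^1(\R^N;\R^N),\ |\y|\le1\Big\}\,.
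\end{equation}

As in \cite{LS}, we use the norm
\[
\|u\|_{BV(\Omega)}=\int_\Omega|Du|+\int_{\partial\Omega}|u|\,d\h\,,
\]
and $u\in L^\infty(0,T;BV(\Omega))$ means that $u$ is measurable on $(0,T)\times\Omega$ and $\|u(t)\|_{BV(\Omega)}$ is essentially bounded. This norm is the total variation of the extension of $u$ by zero, so it is lower semicontinuous on $L^2(\Omega)$. Hence $t\mapsto\|u(t)\|_{BV(\Omega)}$ is measurable whenever $u\in L^2((0,T)\times\Omega)$.

\subsection{Green's formula}
The admissible fluxes form the convex set
\[
K=\{\y\in L^\infty(\Omega;\R^N)\ :\ \|\y\|_\infty\le1,\ \Div\y\in L^2(\Omega)\}\,.
\]
Anzellotti's pairing and normal trace, which enter the very definition of solution, have the following properties (see \cite{An} or \cite[Appendix C]{ACM}).

\begin{Theorem}
Every $\y\in K$ has a normal trace $[\y,\nu]\in L^\infty(\partial\Omega)$ with $|[\y,\nu]|\le1$. For $u\in BV(\Omega)\cap L^2(\Omega)$, the distribution $(\y,Du)=\Div(u\y)-u\Div\y$ is a measure with $|(\y,Du)|\le|Du|$, and
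\begin{equation}\label{green}
\int_\Omega u\Div\y\,dx+\int_\Omega(\y,Du)=\int_{\partial\Omega}u\,[\y,\nu]\,d\h\,.
\end{equation}
If $\y\in C^1(\overline\Omega;\R^N)$, then $[\y,\nu]=\y\cdot\nu$. If $\y$ or $u$ is of class $C^1$, then $(\y,Du)=\y\cdot Du$.
\end{Theorem}

We place $K$ in a Hilbert space. The triples $(\y,f,b)\in L^2(\Omega;\R^N)\times L^2(\Omega)\times L^2(\partial\Omega)$ satisfying
\[
\int_\Omega(f\varphi+\y\cdot\nabla\varphi)\,dx=\int_{\partial\Omega}b\,\varphi\,d\h\qquad\mbox{for all }\varphi\in C_c^1(\R^N)
\]
form a closed subspace $X$ of the product, so $X$ is a separable Hilbert space. The field $\y$ determines both $f=\Div\y$ and $b$. We therefore identify the triple with $\y$ and write $b=[\y,\nu]$, which agrees with the previous notation by \eqref{green}. Thus
\[
\|\y\|_X^2=\|\y\|_{L^2(\Omega)}^2+\|\Div\y\|_{L^2(\Omega)}^2+\|[\y,\nu]\|_{L^2(\partial\Omega)}^2\,,
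\]
and $K=\{\y\in X:|\y|\le1\mbox{ a.e.}\}$ is closed in $X$.

\subsection{Variational inequalities}
Let $V$ be a real Hilbert space, $C\subset V$ a closed convex set containing $0$, $a$ a bounded bilinear form on $V$ (not necessarily symmetric), and $F\in V'$. Consider the problem of finding $z\in C$ such that
\begin{equation}\label{abstract}
a(z,y-z)\ge F(y-z)\qquad\mbox{for all }y\in C\,.
\end{equation}
Stampacchia's theorem \cite[Theorem 5.6]{Br}, a consequence of the contraction principle, gives a solution if $a(y,y)\ge\alpha\|y\|^2$ on $V$ for some $\alpha>0$. We need a slight extension.

\begin{Proposition}\label{VI}
Suppose that $a(y,y)\ge0$ for all $y\in V$ and that, for some $c>0$, $\|y\|^2\le c\,(1+a(y,y))$ for all $y\in C$. Then \eqref{abstract} has a solution.
\end{Proposition}

\begin{proof}
For $\e>0$, let $z_\e\in C$ solve \eqref{abstract} for the coercive form $a+\e\langle\cdot,\cdot\rangle$. Dropping the term $\e\|z_\e\|^2$, we have
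\begin{equation}\label{eps}
a(z_\e,z_\e)\le a(z_\e,y)+\e\langle z_\e,y\rangle+F(z_\e-y)\qquad\mbox{for all }y\in C\,.
\end{equation}
The choice $y=0$ gives $\|z_\e\|^2\le c\,(1+\|F\|\,\|z_\e\|)$. So $z_\e$ is bounded and converges weakly to some $z\in C$ along a sequence $\e\to0$. Expanding $a(z_\e-z,z_\e-z)\ge0$ shows that $a(z,z)\le\liminf a(z_\e,z_\e)$. Hence \eqref{eps} yields \eqref{abstract} in the limit.
\end{proof}

\section{Existence of strong solutions}

The notion of solution is that of \cite[Definition 4.1]{LS}.

\begin{Definition}\label{def}
A pair $(u,\omega)$ is a \emph{strong solution} to \eqref{P} on $(0,T)$ if
\begin{gather*}
u\in L^\infty(0,T;BV(\Omega))\cap L^\infty(0,T;L^2(\Omega))\,,\\
\omega\in C([0,T];L^2(\partial\Omega))\cap W^{1,1}(0,T;L^2(\partial\Omega))\,,\qquad\omega(0)=\omega_0\,,
\end{gather*}
and there is $\z\in L^\infty((0,T)\times\Omega;\R^N)$ with $\|\z\|_\infty\le1$ such that, for almost every $t\in(0,T)$,
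\begin{enumerate}
\item[(i)] $\lambda u(t)=\Div\z(t)$ in $\mathcal D'(\Omega)$;
\item[(ii)] $(\z(t),Du(t))=|Du(t)|$ as measures in $\Omega$;
\item[(iii)] $[\z(t),\nu]=g(t)-\omega_t(t)$ a.e. on $\partial\Omega$;
\item[(iv)] $[\z(t),\nu]\in\sg(\omega(t)-u(t))$ a.e. on $\partial\Omega$.
\end{enumerate}
It is a \emph{global strong solution} if this holds for every $T>0$.
\end{Definition}

We first merge the two nonlinear conditions (ii) and (iv) into one inequality. For $u\in L^2(\Omega)$ and $\omega\in L^2(\partial\Omega)$, define a bounded linear functional on $X$ by
\[
L_{u,\omega}(\y)=\int_{\partial\Omega}\omega\,[\y,\nu]\,d\h-\int_\Omega u\Div\y\,dx\,.
\]

\begin{Lemma}\label{key}
For $u\in L^2(\Omega)$, $\omega\in L^2(\partial\Omega)$ and $\z\in K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L_{u,\omega}(\y-\z)\le0$ for all $\y\in K$;
\item[(b)] $u\in BV(\Omega)$, $(\z,Du)=|Du|$, and $[\z,\nu]\in\sg(\omega-u)$ a.e. on $\partial\Omega$.
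\end{enumerate}
When they hold,
\begin{equation}\label{value}
L_{u,\omega}(\z)=\int_\Omega|Du|+\int_{\partial\Omega}|\omega-u|\,d\h\,.
\end{equation}
\end{Lemma}

\begin{proof}
Taking $\y\in C_c^1(\Omega;\R^N)$ in (a) shows that $u\in BV(\Omega)$, so we may assume this throughout. Let $M$ be the right-hand side of \eqref{value}. By \eqref{green}, every $\y\in K$ satisfies
\[
L_{u,\omega}(\y)=\int_\Omega(\y,Du)+\int_{\partial\Omega}(\omega-u)\,[\y,\nu]\,d\h\le M\,.
\]
Since $|Du|-(\z,Du)$ and $|\omega-u|-(\omega-u)[\z,\nu]$ are nonnegative, (b) is equivalent to $L_{u,\omega}(\z)=M$. It remains to check that $\sup_K L_{u,\omega}=M$. Let $\mu$ be the measure on $\R^N$ that equals $Du$ in $\Omega$, equals $(\omega-u)\,\nu\,\h$ on $\partial\Omega$, and vanishes elsewhere. Then $|\mu|(\R^N)=M$, and $L_{u,\omega}(\y)=\int\y\cdot d\mu$ for $\y\in C_c^1(\R^N;\R^N)$ with $|\y|\le1$. The claim follows from \eqref{tv}.
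\end{proof}

\begin{Theorem}\label{existence}
Let $T>0$, $g\in L^1(0,T;L^2(\partial\Omega))$ and $\omega_0\in L^2(\partial\Omega)$. Then \eqref{P} has a strong solution on $(0,T)$ satisfying \eqref{est2} for almost every $t\in(0,T)$.
\end{Theorem}

\begin{proof}
\textbf{STEP 1: The flux.}
Let $V=L^2(0,T;X)$, and let $C$ be the closed convex set of those $\y\in V$ with $\y(t)\in K$ for almost every $t$. Put
\[
G(t)=\omega_0+\int_0^tg(s)\,ds\,,\qquad J\y(t)=\int_0^t[\y(s),\nu]\,ds\,.
\]
Then $G\in C([0,T];L^2(\partial\Omega))$ and $\|J\y(t)\|_{L^2(\partial\Omega)}\le\sqrt T\,\|\y\|_V$. So the forms
\begin{align*}
a(\z,\y)&=\frac1\lambda\int_0^T\!\!\int_\Omega\Div\z\,\Div\y\,dx\,dt+\int_0^T\!\!\int_{\partial\Omega}J\z\,[\y,\nu]\,d\h\,dt\,,\\
F(\y)&=\int_0^T\!\!\int_{\partial\Omega}G\,[\y,\nu]\,d\h\,dt
\end{align*}
are bounded on $V$. Since $[\y,\nu]=(J\y)_t$ and $J\y(0)=0$,
\[
a(\y,\y)=\frac1\lambda\|\Div\y\|^2_{L^2((0,T)\times\Omega)}+\frac12\|J\y(T)\|^2_{L^2(\partial\Omega)}\ge0\,.
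\]
For $\y\in C$ we have $|\y|\le1$ and $|[\y,\nu]|\le1$, whence
\[
\|\y\|_V^2\le T|\Omega|+T\,\h(\partial\Omega)+\lambda\,a(\y,\y)\,.
\]
Proposition \ref{VI} provides $\z\in C$ such that
\begin{equation}\label{ineq}
a(\z,\y-\z)\ge F(\y-\z)\qquad\mbox{for all }\y\in C\,.
\end{equation}
As an element of $L^2(0,T;L^2(\Omega;\R^N))$, the field $\z$ is measurable on $(0,T)\times\Omega$, and $|\z|\le1$.

\medskip
\noindent\textbf{STEP 2: The equations.}
Define $u=\lambda^{-1}\Div\z\in L^2((0,T)\times\Omega)$ and $\omega=G-J\z$, as in \eqref{ansatz}. Then $\omega$ has the required regularity, $\omega(0)=\omega_0$, and (i) and (iii) hold. Inequality \eqref{ineq} now reads
\[
\int_0^TL_{u(t),\omega(t)}\big(\y(t)-\z(t)\big)\,dt\le0\qquad\mbox{for all }\y\in C\,.
\]
Fix $\y_0\in K$. Given a measurable set $E\subset(0,T)$, take $\y(t)=\y_0$ for $t\in E$ and $\y(t)=\z(t)$ otherwise. Since $E$ is arbitrary,
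\[
L_{u(t),\omega(t)}\big(\y_0-\z(t)\big)\le0\qquad\mbox{for almost every }t\,.
\]
Letting $\y_0$ run through a countable subset of $K$ that is dense in the norm of $X$, we find a single null set of times outside which this holds for all $\y_0\in K$. By Lemma \ref{key}, for almost every $t$ we have $u(t)\in BV(\Omega)$ together with (ii) and (iv).

\medskip
\noindent\textbf{STEP 3: The bound on $u$.}
As $\Div\z(t)=\lambda u(t)$, identity \eqref{value} gives, for almost every $t$,
\begin{multline*}
\lambda\int_\Omega u(t)^2\,dx+\int_\Omega|Du(t)|+\int_{\partial\Omega}|\omega(t)-u(t)|\,d\h\\
=\int_{\partial\Omega}\omega(t)\,[\z(t),\nu]\,d\h\le\|\omega(t)\|_{L^1(\partial\Omega)}\,.
\end{multline*}
Using $|u|\le|\omega-u|+|\omega|$ on $\partial\Omega$, we obtain \eqref{est2}. Its right-hand side is bounded on $[0,T]$ because $\omega$ is continuous. Therefore $u\in L^\infty(0,T;BV(\Omega))\cap L^\infty(0,T;L^2(\Omega))$.
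\end{proof}

\section{Continuous dependence on data}

A single estimate yields both uniqueness and \eqref{est1}.

\begin{Theorem}\label{dependence}
For $k=1,2$, let $(u_k,\omega_k)$ be a strong solution on $(0,T)$ with data $g_k\in L^1(0,T;L^2(\partial\Omega))$ and $\omega_{0k}\in L^2(\partial\Omega)$. Set
\[
m(t)=\|\omega_1(t)-\omega_2(t)\|^2_{L^2(\partial\Omega)}+2\lambda\int_0^t\|u_1(s)-u_2(s)\|^2_{L^2(\Omega)}\,ds\,.
\]
Then, for all $t\in[0,T]$,
\[
\sqrt{m(t)}\le\|\omega_{01}-\omega_{02}\|_{L^2(\partial\Omega)}+\|g_1-g_2\|_{L^1(0,t;L^2(\partial\Omega))}\,.
\]
\end{Theorem}

\begin{proof}
Let $\z_1,\z_2$ be the associated fields, and write $v=u_1-u_2$, $w=\omega_1-\omega_2$ and $f=g_1-g_2$. At almost every time, $\z_1,\z_2\in K$ by (i), and Lemma \ref{key} gives
\[
L_{u_1,\omega_1}(\z_1-\z_2)\ge0\ge L_{u_2,\omega_2}(\z_1-\z_2)\,.
\]
Subtracting and using (i) and (iii),
\[
0\le L_{v,w}(\z_1-\z_2)=\int_{\partial\Omega}w\,(f-w_t)\,d\h-\lambda\int_\Omega v^2\,dx\,.
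\]
Thus the absolutely continuous function $m$ satisfies $m'\le2\|f\|_{L^2(\partial\Omega)}\sqrt m$ almost everywhere. Hence $(\sqrt{m+\delta})'\le\|f\|_{L^2(\partial\Omega)}$ for every $\delta>0$. Integrate and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{existence} and \ref{dependence}, there is exactly one strong solution on each interval $(0,T)$. These solutions are therefore restrictions of one another, and they define the unique global strong solution. Estimate \eqref{est2} is part of Theorem \ref{existence}. Estimate \eqref{est1} follows from Theorem \ref{dependence} by comparison with $(0,0)$, which solves the problem with zero data and $\z=0$.
\end{proof}

\begin{Remark}\label{sharp}
The constant $2$ in \eqref{est2} is optimal. Let $\Omega$ be the unit ball, $g\equiv1$ and $\omega_0\equiv N/\lambda$. The solution is $u\equiv N/\lambda$, $\omega\equiv N/\lambda$, with $\z(t,x)=x$: indeed $\Div\z=N$, $Du=0$ and $[\z,\nu]=1\in\sg(0)$. Since $\h(\partial\Omega)=N|\Omega|$,
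\[
\lambda\|u(t)\|^2_{L^2(\Omega)}=\|u(t)\|_{BV(\Omega)}=\|\omega(t)\|_{L^1(\partial\Omega)}=\frac{N^2|\Omega|}{\lambda}\,.
\]
So equality holds in \eqref{est2}. The inequality without the factor $2$ fails here whichever norm is put on $BV(\Omega)$.
\end{Remark}

\end{document}
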